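# Can one hear the curvature and the topology of a saturation patch?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamic bulk modulus of a porous rock holding two fluids has been used to infer two sizes of the fluid patches. We prove that it contains much more when the viscosity ratio of the fluids can be varied. For any smooth periodic pattern, two viscosities determine the Euler characteristic, $2n-1$ determine the $n$th moment of the mean curvature of the interface, and infinitely many determine its whole distribution. As a consequence, spheres of any radii, round tori and elliptic rods can each be distinguished from all other smooth patches.

---

In the theory of *Biot* [1956], compressing a fluid-filled rock raises its pore pressure by an amount that depends on the fluid. If two fluids occupy separate patches, the resulting flow across their interface makes the bulk modulus $\tilde K(\omega)$ complex and frequency dependent [*White*, 1975; *Norris*, 1993]. *Johnson* [2001] related the two ends of this dispersion curve to two lengths, the volume-to-area ratio $V/A$ and the Poisson size $l_f$. *Tserkovnyak and Johnson* [2002] extracted both from limestone data by means of an interpolation formula. The later patch theories known to us [*Tserkovnyak and Johnson*, 2003; *Pride et al.*, 2004] also reduce the geometry to a few lengths, which fix neither the shape nor the topology of a patch.

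In this Letter we use no interpolation formula, and we recover an entire function of the geometry. The key observation is that each high-frequency coefficient of the response is a rational function of the square root of the viscosity ratio. It has a pole at an unphysical value, and the strength of that pole is a moment of the mean curvature.

Expansions of the kind we start from are familiar in heat conduction. They are known for a single medium [*van den Berg and Gilkey*, 1994; in acoustics, *Lafarge et al.*, 2026], and their first terms are known for two media [*Gilkey and Kirsten*, 2003; *Bardos et al.*, 2016]. Using the material contrast as a complex variable goes back to *Bergman* [1978]. The mean curvature acts as an effective surface potential in the Robin problem of *Pankrashkin and Popoff* [2016]. In small-angle scattering, curvature corrections and their separation by a change of contrast are due to *Kirste and Porod* [1962] and *Teubner* [1990]. What is new here, to our knowledge, is the inversion stated in (A)–(D) below.

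We make four assumptions. (1) The quasistatic Biot equations hold in a uniform isotropic frame, without capillary forces, as in *Johnson* [2001]. (2) The pattern is periodic, with cell $Y$, and the interface $\Sigma$ is a smooth embedded surface. No convexity, connectedness or symmetry is required. (3) The rock and fluid parameters are known, and the two fluids have finite, unequal compressibilities. (4) The measurement can be repeated at other values of the viscosity $\eta_2$ of fluid 2, with the pattern and all other parameters unchanged.

Let $\kappa_1,\kappa_2$ be the principal curvatures of $\Sigma$, positive for a ball of fluid 1. We write
$$H=\tfrac12(\kappa_1+\kappa_2),\qquad G=\kappa_1\kappa_2,\qquad [f]=\frac1{|Y|}\int_\Sigma f\,dA .$$
A quantity is *heard* at a set of viscosities if it is determined by $\tilde K(\omega)$, given on some frequency interval at each of them. Two patterns, whose cells may differ, *sound alike* if these data coincide. The results, summarized in Table I, are as follows.

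**(A)** The saturation, the specific area $[1]$ and $[H]$ are heard at one viscosity. At two viscosities, apart from the exceptional pairs specified after Eq. (10), one also hears $[H^2]$ and the Euler characteristic per unit volume. No finite number of high-frequency coefficients at a single viscosity determines the Euler characteristic.

**(B)** For $n\ge1$, the moment $[H^n]$ is heard at any $2n-1$ viscosities. At any seven, one hears $[|\nabla H|^2]$ and all $[H^iG^j]$ with $i+2j\le4$. At any infinite set of viscosities one hears, for every $C^2$ function $f$,
$$[f(H)]\qquad\text{and}\qquad I(f)=\big[f(H)\,G+\tfrac16 f''(H)\,|\nabla H|^2\big].\tag{1}$$
In particular, one hears how the area of the interface is distributed over the values of $H$.

**(C)** Each of the following is recognized among all smooth patterns.

1. Suppose $\Sigma$ consists of spheres and planes. A pattern that sounds alike at two non-exceptional viscosities also consists of spheres and planes. It has the same number density of spheres of each signed radius, and the same specific area of planes.
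2. Suppose the patches of fluid 1 are identical round tori. A pattern that sounds alike at infinitely many viscosities consists of the same tori, with the same number density.
3. Let $\Gamma$ be a closed convex curve of positive curvature with two perpendicular mirror axes, whose curvature has no critical point off those axes. Every noncircular ellipse qualifies. Suppose the patches are straight rods of cross section $\Gamma$. A pattern that sounds alike at infinitely many viscosities consists of rods of the same cross section, with the same length per unit volume.

**(D)** Consider patterns of identical patches, each bounded by a surface of revolution with spherical topology and an equatorial mirror plane. Within the class in which $H$ strictly decreases from pole to equator, the patch is heard, up to congruence, at infinitely many viscosities. The same holds within the class in which $H$ strictly increases. The first class contains the prolate spheroids and the second the oblate ones.

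We begin the derivation by reducing the problem to scalar diffusion, in the manner of *Norris* [1993] and *Johnson* [2001]. Let $K_b$ and $N$ be the bulk and shear moduli of the frame, $K_s$ and $K_f$ the solid and fluid moduli, $\phi$ the porosity and $k$ the permeability. With $s=-i\omega$, the strain $\epsilon$, its trace $e$, the stress $T$ and the pore pressure $p$ obey
$$T=2N\epsilon+\{(K_b-\tfrac23N)e-\alpha p\}\mathbf 1,\qquad \nabla\cdot T=0,\qquad s\Big(\alpha e+\frac pM\Big)=\nabla\cdot\sigma\nabla p .$$
Here $\alpha=1-K_b/K_s>0$, $1/M=(\alpha-\phi)/K_s+\phi/K_f$ and $\sigma=k/\eta$. The fields are periodic, and $\tilde K$ is the mean of $\tfrac13\operatorname{tr}T$ divided by the mean dilatation $e_0$.

Put $P=K_b+\frac43N$ and $c=1/M+\alpha^2/P$. Since the frame is uniform, $\nabla\cdot\nabla\cdot T=\Delta(Pe-\alpha p)=0$ throughout the cell. Thus $Pe-\alpha p$ is a constant $\Pi$, and averaging gives $\Pi=(\tilde K+\frac43N)e_0$. The flow equation becomes
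$$s\,(cp+\alpha\Pi/P)=\nabla\cdot\sigma\nabla p .\tag{2}$$
Subscripts 1 and 2 on $c,\sigma,\eta$ refer to the two fluids. Define
$$\gamma=\frac{c_1}{c_2}\ne1,\qquad r=\sqrt{\frac{\gamma\eta_2}{\eta_1}},\qquad \theta=\frac\gamma r,\qquad x=\sqrt{\frac{\sigma_1}{sc_1}},\quad \arg x=\frac\pi4 .$$
Changing $\eta_2$ changes $r$ and $\theta$ but leaves $\gamma$ and $x$ fixed.

Substitute $p=-(\alpha\Pi/P)\{1/c-(1-\gamma)\psi/c_1\}$ in Eq. (2). Then
$$x^2\Delta\psi_1=\psi_1,\qquad \theta^2x^2\Delta\psi_2=\psi_2,\tag{3}$$
with $\psi_1-\psi_2=1$ and $\sigma_1\partial_n\psi_1=\sigma_2\partial_n\psi_2$ on $\Sigma$. Integrating these equations shows that $c\psi$ has zero mean. Averaging $Pe=\Pi+\alpha p$ therefore gives the exact relation
$$\frac1{\tilde K+\frac43N}=\frac1{K_{\rm BGH}+\frac43N}+\frac{\alpha^2(1-\gamma)^2}{P^2c_1}\,\Phi,\qquad \Phi=\frac1{|Y|}\int_{\Omega_1}\psi_1\,dV .\tag{4}$$
Here $\Omega_1$ is the region holding fluid 1. The first term on the right is the Biot–Gassmann–Hill value $1/P-(\alpha/P)^2\{S/c_1+(1-S)/c_2\}$, which determines the saturation $S=|\Omega_1|/|Y|$.

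The operator $sc-\nabla\cdot\sigma\nabla$ is invertible off the half-line $s\le0$, so Eq. (4) is analytic there. Data on any frequency interval thus fix the response of the model at all frequencies.

Next we expand $\Phi$ for small $x$. Let $t$ be the distance from $\Sigma$, positive in fluid 1, and let $h_j=\kappa_1^j+\kappa_2^j$. Near $\Sigma$,
$$\Delta=\partial_t^2-(h_1+h_2t+h_3t^2+\cdots)\,\partial_t+\Delta_t ,$$
where $\Delta_t=\Delta_\Sigma+t\Delta'+\cdots$ is the Laplacian of the parallel surface and annihilates constants. With $t=x\tau$ we have $x^2\Delta=\partial_\tau^2+\sum_{m\ge1}x^m\mathcal L_m$, where
$$\mathcal L_1=-h_1\partial_\tau,\qquad \mathcal L_2=\Delta_\Sigma-h_2\tau\partial_\tau,\qquad \mathcal L_3=\tau\Delta'-h_3\tau^2\partial_\tau .$$

For a smooth function $g$ on $\Sigma$, set $U_0=ge^{-\tau}$ and solve successively
$$(1-\partial_\tau^2)U_m=F_m\equiv\sum_{j=1}^m\mathcal L_jU_{m-j},\qquad \partial_\tau U_m|_{\tau=0}=0 .$$
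Each step has a unique solution equal to $e^{-\tau}$ times a polynomial in $\tau$. The series $U(x)=\sum x^mU_m$ formally solves $x^2\Delta U=U$, with $-x\partial_tU=g$ on $\Sigma$. Its boundary value is $\sum x^mR_mg$, where $R_0=1$ and integration by parts gives
$$R_mg=U_m|_{\tau=0}=\int_0^\infty e^{-\tau}F_m\,d\tau\qquad(m\ge1).$$
The $R_m$ are differential operators on $\Sigma$ that depend only on its local geometry and scale as $(\text{length})^{-m}$. They are symmetric, as follows by applying Green's identity to two such series, truncated at high order and cut off away from $\Sigma$.

Using $h_2=4H^2-2G$ and $h_3=8H^3-6HG$, we find
$$F_1=2Hge^{-\tau},\qquad U_1=Hg(1+\tau)e^{-\tau},\qquad F_2=\{\Delta_\Sigma g+2(3H^2-G)\tau g\}e^{-\tau}.$$
For $g=1$ the next step gives $U_2=\frac12(3H^2-G)(1+\tau+\tau^2)e^{-\tau}$ and
$$F_3=\{H(3H^2-G)(\tau^2-\tau)+(1+\tau)\Delta_\Sigma H+(Hh_2+h_3)\tau^2\}e^{-\tau}.$$
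Hence
$$R_1=H,\qquad R_2=\tfrac12(\Delta_\Sigma+3H^2-G),\qquad R_31=\tfrac34\Delta_\Sigma H+3H^3-2HG .\tag{5}$$

Now take $\psi_1=U(x)$ and $\psi_2=-r\,U(-\theta x)$, with the same $g$ and with $\tau=-t/(\theta x)$ in the second series. Both decay away from $\Sigma$. The fluxes match because $\sigma_2r/\theta=\sigma_1$. The jump condition reads
$$\sum_{m\ge0}x^m\,b_mR_m\,g=1,\qquad b_m=1+(-\gamma)^mr^{1-m}.\tag{6}$$
In particular, $b_0=1+r$, $b_1=1-\gamma$ and $b_2=1+\gamma^2/r$. We solve Eq. (6) for $g$ as a geometric series. The divergence theorem gives $\Phi=x[g]$, so that
$$\Phi\sim\sum_{n\ge0}a_nx^{n+1},\qquad a_0=\frac{[1]}{b_0},\tag{7}$$
$$a_n=\sum_{m=1}^n\frac{(-1)^m}{b_0^{\,m+1}}\sum_{\substack{j_1+\cdots+j_m=n\\ j_1,\dots,j_m\ge1}}b_{j_1}\cdots b_{j_m}\,[R_{j_1}\cdots R_{j_m}1].\tag{8}$$
The term $a_0$ is the one from which $V/A$ is obtained in Johnson's theory.

To prove that Eq. (7) is a true asymptotic expansion, truncate $U$ and $g$ at order $L$, and multiply by a cutoff in $t$ that equals 1 near $\Sigma$. The fluxes still match exactly. The jump is $1+O(|x|^{L+1})$ in $C^2(\Sigma)$. Remove this defect by adding to $\psi_1$ a function of the same size that is constant along normals near $\Sigma$. The resulting approximation satisfies Eq. (3) with a uniform residual $O(|x|^{L+1})$, because $|\tau|^j|e^{-\tau}|$ is bounded on the ray $\arg\tau=-\pi/4$.

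Its difference $v$ from the exact solution is continuous, has continuous flux, and obeys
$$cv-s^{-1}\nabla\cdot\sigma\nabla v=F,\qquad F=O(|x|^{L+1}).$$
Multiply by $\bar v$, integrate, and take the real part. Since $s$ is imaginary, this gives $\min(c_1,c_2)\|v\|_2\le\|F\|_2$. Thus $\Phi$ differs from the truncated $x[g]$ by $O(|x|^{L+1})$ for every $L$. It follows that $S$ and all the $a_n(r)$ are heard at each viscosity used.

We can now establish (A). Equations (5) and (8) give
$$a_1=-\frac{b_1}{b_0^2}[H],\qquad -\frac{2b_0^2}{b_2}\,a_2=(3-2\lambda)[H^2]-[G],\tag{9}$$
$$\lambda=\frac{b_1^2}{b_0b_2}=\frac{(1-\gamma)^2}{1+\gamma^2+r+\gamma^2/r}<1 .\tag{10}$$
Two distinct values $r,r'$ give different $\lambda$ unless $rr'=\gamma^2$; these are the exceptional pairs. Any other pair determines $[H^2]$ and $[G]$ separately. By the Gauss–Bonnet theorem, $[G]=4\pi\chi(\Omega_1)/|Y|$. So all four Minkowski functionals of the pattern are heard: volume, area, integrated mean curvature and Euler characteristic $\chi$.

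To see that one viscosity is not enough, fix $r$ and $L\ge2$. The quantity $|Y|a_n$ is additive over patches, and doubling the size of a patch multiplies its contribution by $2^{2-n}$. Let $Q(X)=\sum q_jX^j$ be a nonzero integer polynomial whose roots are exactly the numbers $2^{2-n}$ with $-1\le n\le L$ and $n\ne2$. For any body, form the signed collection containing $q_j$ copies dilated by $2^j$. Its volume vanishes, as do its $a_n$ for $n\le L$, $n\neq2$. Its $a_2$ and $\chi$ are those of the body multiplied by $Q(1)\ne0$.

By Eq. (9), a ball and a round torus have values of $a_2$ of the same sign, and their ratio varies continuously and nontrivially with the proportions of the torus. Choose a torus for which the ratio is rational. An integer combination of the two collections then has $a_2=0$ but $\chi\neq0$, since a ball has $\chi=1$ and a solid torus has $\chi=0$. Place the positive members in one large cell and the negative members in another of the same size. The two patterns share $S$ and $a_0,\dots,a_L$, but differ in $\chi$.

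We turn to (B). For $j\ge1$, $b_j$ is a polynomial of degree $j-1$ in $1/r$. Equation (8) therefore shows that $r^{n-1}(1+r)^{n+1}a_n(r)$ is a polynomial of degree at most $2n-2$. Its values at any $2n-1$ viscosities determine $a_n(r)$ for all complex $r$.

At $r=-1$ the factor $b_0$ vanishes. The strongest pole in Eq. (8) comes from the single term with all $j_i=1$. The next comes from the terms with one $j_i=2$ and the rest equal to 1. Since $b_1$ is independent of $r$ and $b_2(-1)=1-\gamma^2$, for $n\ge2$ we have
$$a_n(r)=\frac{(\gamma-1)^n[H^n]}{(1+r)^{n+1}}+\frac{(\gamma-1)^{n-1}(1+\gamma)W_n}{(1+r)^n}+O\big((1+r)^{1-n}\big),\tag{11}$$
where $W_n=\sum_{i+j=n-2}[H^iR_2H^j]$. Integrating by parts in $R_2$ and using $\sum_{i+j=n-2}ij=(n-1)(n-2)(n-3)/6$, we obtain
$$W_n=\frac{n-1}2\big\{3[H^n]-I(f)\big\},\qquad f(H)=H^{n-2}.\tag{12}$$
Because $\gamma\ne1$, both $[H^n]$ and this $I(f)$ are heard at $2n-1$ viscosities. An infinite set of viscosities gives the functionals (1) for all polynomials. It then gives them for all $C^2$ functions, since $H$ is bounded and polynomials are dense in $C^2$ on a bounded interval.

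Seven viscosities give $a_0,\dots,a_4$ as functions of $r$. By Eqs. (9), (11) and (12), they give $[H^n]$ for $n\le4$, together with
$$[G],\qquad [HG],\qquad [H^2G]+\tfrac13[|\nabla H|^2].\tag{13}$$
Subtract from $a_4$ the known terms with $m=3$ and $m=4$. By the symmetry of the $R_m$, the remainder is $b_0^{-3}$ times
$$b_2^2\,[(R_21)^2]+2b_1b_3\,[H\,R_31]-b_0b_4\,[R_41].$$
The three functions of $r$ appearing here are linearly independent. Indeed, only $b_0b_4$ contains $r^{-3}$, and of the other two only $b_2^2$ contains $r^{-1}$. Hence we hear
$$[(R_21)^2]=\tfrac14[(3H^2-G)^2],\qquad [H\,R_31]=3[H^4]-2[H^2G]-\tfrac34[|\nabla H|^2].$$
Since $\frac38\ne\frac13$, the second of these and Eq. (13) determine $[H^2G]$ and $[|\nabla H|^2]$ separately. The first then gives $[G^2]$. This completes (B).

The first of the shapes in (C) is the sphere. We have $H^2-G=\frac14(\kappa_1-\kappa_2)^2$, so $[H^2-G]$ vanishes exactly when every component of $\Sigma$ is a sphere or a plane. By (A), this property is heard. (*Polterovich and Sher* [2015] use a similar argument for the Steklov problem.)

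On such a component, $e^{-t/x}/(1-tH)$ solves the first of Eqs. (3) exactly, and so $\sum x^mR_m1=1/(1-z)$ with $z=xH$. Equation (6) becomes
$$g=\frac{(1-z)(1+\theta z)}{1+r+(\theta-r)z}\equiv\sum_{n\ge0}\beta_nz^n,\qquad a_n=\beta_n[H^n].$$
At least one of the two viscosities has $\eta_2\ne\eta_1$, that is, $\theta\ne r$. For that viscosity the denominator has a zero, which is neither $1$ nor $-1/\theta$, so $\beta_n\ne0$ for $n\ge2$. Also $\beta_0,\beta_1\neq0$ by Eqs. (7) and (9). All moments of $H$, and hence its distribution, are therefore known. The weight at $H=1/R$ is $4\pi R^2$ times the number density of spheres of signed radius $R$, and the weight at $H=0$ is the specific area of the planes.

Second, consider tori of tube radius $\rho$ whose center lines are circles of radius $\rho_0$. They satisfy
$$(\kappa_1-1/\rho)(\kappa_2-1/\rho)=G-2H/\rho+1/\rho^2=0 .$$
The integral of the square of this expression is heard, by (B). A pattern that sounds alike thus has one principal curvature equal to $1/\rho$ everywhere. It also has the same range of $H$, which lies strictly below $1/\rho$, so it has no umbilic points. A complete connected surface without umbilics, with one principal curvature equal to the constant $1/\rho$, is a tube of radius $\rho$ about a regular curve [*Shiohama and Takagi*, 1970].

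Let $\xi$ be arclength along that curve, $\kappa(\xi)$ its curvature, and $\vartheta$ the angle around the tube in a nonrotating normal frame. Let $\vartheta_0(\xi)$ be the direction of the curvature vector, and put $u=\kappa\cos(\vartheta-\vartheta_0)$. The metric of the tube and its mean curvature are
$$(1-\rho u)^2d\xi^2+\rho^2d\vartheta^2,\qquad 2H=\frac1\rho-\frac u{1-\rho u}.$$
Since $H$ is strictly monotonic in $u$, its distribution gives $\iint u^j\,d\xi\,d\vartheta$ per unit volume for every $j$. The cases $j=0,2,4$ give the length of the center lines and $\int(\kappa^2-\rho_0^{-2})^2d\xi$. The latter must vanish, so $\kappa\equiv1/\rho_0$. Then
$$|\nabla H|^2=\Big(\frac{dH}{du}\Big)^2(\partial_\vartheta u)^2\left\{\frac1{\rho^2}+\frac{(\vartheta_0')^2}{(1-\rho u)^2}\right\}.$$
The first term in braces already yields the value of $[|\nabla H|^2]$ for the round tori. Hence the torsion $\vartheta_0'$ vanishes, and the center lines are circles of radius $\rho_0$. Their total length gives their number.

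Third, consider rods of cross section $\Gamma$, with length $\ell$ per unit volume. Let the curvature $\kappa$ of $\Gamma$ range over $\kappa_-\le\kappa\le\kappa_+$, where $\kappa_->0$. A pattern that sounds alike has $[G^2]=0$ and $2H\ge\kappa_-$. Every complete flat surface in space is a cylinder over a plane curve [*Hartman and Nirenberg*, 1959]. Here each such curve is properly embedded and has positive curvature, so it bounds a convex region. It is closed, because its total curvature is at most $2\pi$ and $\kappa\ge\kappa_-$. The pattern therefore consists of convex rods, with cross sections $\Gamma_j$ and lengths $\ell_j$ per unit volume. From $[H]=\pi\sum\ell_j$ we get $\sum\ell_j=\ell$.

For rods $G=0$ and $H=\kappa/2$. The functionals (1) thus give the distributions of $\kappa$ with respect to the two weights $\ell_j\,d\xi$ and $\ell_j\kappa'^2d\xi$, where $\xi$ is arclength on $\Gamma_j$. For $\Gamma$ itself these distributions have no atoms, and their densities at a level $E\in(\kappa_-,\kappa_+)$ are
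$$\mu_0=4\ell/w(E),\qquad \mu_1=4\ell\,w(E),$$
where $w(E)$ is the common value of $|\kappa'|$ at the four points where $\kappa=E$. (The same pair of densities is used to reconstruct semiclassical potentials by *Colin de Verdière* [2011] and *Guillemin and Wang* [2012].)

No $\Gamma_j$ has a critical point of $\kappa$ at such a level. Otherwise the first distribution would assign a weight of order at least $\sqrt\varepsilon$ to $(E-\varepsilon,E+\varepsilon)$, although $\mu_0$ is locally bounded. Nor is $\kappa$ constant on any arc, since there are no atoms. All local maxima of $\kappa$ therefore equal $\kappa_+$, and all local minima equal $\kappa_-$. By the four-vertex theorem, each $\Gamma_j$ has at least two of each, so it crosses the level $E$ at $\nu_j\ge4$ points. The Cauchy–Schwarz inequality gives
$$16\ell^2=\mu_0\mu_1=\Big(\sum_j\ell_j\sum_{\kappa=E}\frac1{|\kappa'|}\Big)\Big(\sum_j\ell_j\sum_{\kappa=E}|\kappa'|\Big)\ge\Big(\sum_j\ell_j\nu_j\Big)^2\ge16\ell^2 .$$
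Equality forces $\nu_j=4$ and $|\kappa'|=w(E)$ at every crossing. So on each $\Gamma_j$ the curvature is, up to a shift, the same function of arclength as on $\Gamma$, and the curves are congruent. This completes (C).

For (D), the number density of patches is $[G]/4\pi$. By monotonicity and mirror symmetry, the distribution of $H$ then gives $H$ as a continuous function of the area $\mathcal A$ of the polar cap. It remains to recover the meridian; *Kenmotsu* [1980] solves the analogous problem with $H$ given as a function of arclength. Let $y$ be the distance from the axis and $\vartheta$ the angle between the normal and the axis. Then
$$\frac{dy}{d\mathcal A}=\frac{\cos\vartheta}{2\pi y},\qquad \frac{d\vartheta}{d\mathcal A}=\frac{2H(\mathcal A)-y^{-1}\sin\vartheta}{2\pi y},$$
and the height changes at the rate $\sin\vartheta/2\pi y$. Solutions are unique wherever $y>0$. Near the pole, the variables $X=\pi y^2$ and $Z=\pi y\sin\vartheta$ start from zero and obey
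$$\frac{dX}{d\mathcal A}=\sqrt{1-\frac{Z^2}{\pi X}},\qquad \frac{dZ}{d\mathcal A}=H(\mathcal A)\,\frac{dX}{d\mathcal A}.$$
Solutions stay in the cone $|Z|\le X\max|H|$, where the right-hand sides are Lipschitz near the origin. Hence the meridian is unique. For a spheroid, both principal curvatures vary monotonically, and in the same sense, from pole to equator, so it belongs to one of the two classes.

These results have definite limits. First, they are uniqueness theorems for exact data. Continuation in frequency and extrapolation to $r=-1$ both amplify noise, and we give no stability estimate. Equation (9) needs no extrapolation in $r$, but applying it directly requires a frequency range that is still quasistatic while $|x|$ and $\theta|x|$ are small compared with the radii of curvature and the gaps between interfaces. Second, the $a_n$ are sums of local integrals, so they do not reveal the positions of separate patches. Third, if fluid 2 is infinitely compressible, then every $b_m$ tends to 1 and the dependence on $\eta_2$ is lost. Liquid pairs or dense gases are therefore better candidates than the air and water considered by *Tserkovnyak and Johnson* [2002]. No experimental data are analyzed here.

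In conclusion, the viscosity ratio is a second variable with which to probe a saturation pattern. Within the quasistatic theory, two values of it give the Euler characteristic of any smooth periodic pattern, and infinitely many give the full distribution of its mean curvature. For spheres, round tori, a class of rods that includes every ellipse, and two classes of bodies of revolution, the shape itself can be heard.

**Table I.** What is heard. Each row adds to those above it, and all quantities are per unit volume.

| Viscosities | For every smooth pattern | Shapes determined |
|---|---|---|
| 1 | saturation, area, $[H]$ | |
| 2, with $rr'\ne\gamma^2$ | Euler characteristic, $[H^2]$ | spheres, with all their radii |
| 7 | $[H^iG^j]$ for $i+2j\le4$; integral of $(\nabla H)^2$ | |
| $2n-1$, $n\ge5$ | $[H^n]$ | |
| infinitely many | distribution of $H$; $I(f)$ | round tori; rods as in (C); bodies of revolution within the classes of (D) |
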